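\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Positive loops on tight 3--folds]{Positive loops of contactomorphisms on tight non--fillable 3--folds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct positive loops of contactomorphisms on infinitely many tight, non--fillable, aspherical contact 3--folds, and on orderable Stein fillable 3--folds with no periodic Reeb flow. The construction rests on a criterion valid in all dimensions: a loop that is positive along the skeleton of an open book has an iterate homotopic to a positive loop. The criterion also shows that non--orderability is preserved by connected sums in dimension at least five.
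\end{abstract}

\maketitle

Let $(M,\xi)$ be a closed connected cooriented contact manifold. A loop of contactomorphisms is positive if its Hamiltonian is positive. Y. Eliashberg and L. Polterovich \cite{EP} identified these loops as the obstruction to a natural partial order on the group of contactomorphisms. The manifold is called strongly orderable if it has no positive loop, and orderable if it has no contractible one.\\

In dimension three, positive loops are known to come from two sources. The first is symmetry: a periodic Reeb flow is a positive loop, and a non--trivial circle action with a non--negative Hamiltonian gives rise to one \cite[Prop. 2.1.B]{EP}. The second is overtwistedness. R. Casals and F. Presas \cite{CP} proved that positive loops survive certain half Lutz twists, and J. Hedicke \cite{He} found a contractible positive loop on an overtwisted sphere. Contractible positive loops also exist on the tight $\S^3$ \cite{EKP} and on the tight $\S^1\times\S^2$ \cite{HS}.

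To our knowledge, every tight 3--fold known to have a positive loop is symplectically fillable, and the irreducible ones have a periodic Reeb flow. This suggests that, periodic flows aside, tightness might force an irreducible 3--fold to be strongly orderable. We show that it does not.\\

Let $\Lambda_n\subset(\S^3,\xi_{st})$, $n\geq1$, be the Legendrian $(2,2n+1)$--torus knot with maximal Thurston--Bennequin invariant $2n-1$. Denote by $(M_n,\xi_n)$ the result of contact $(+1)$--surgery along $\Lambda_n$. P. Lisca and A. Stipsicz \cite{LS} proved that $\xi_n$ is tight, and that the oriented manifold $M_n$ carries no fillable contact structure. In particular $\xi_n$ has no periodic Reeb flow, since such a flow provides a filling \cite{NP}. The manifold $M_n$ is aspherical for $n\geq2$, and the contact homology of $\xi_1$ vanishes \cite{Av}. Our main result is the following.

\begin{theorem}\label{thm:main}
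For every $n\geq1$, the tight non--fillable contact 3--fold $(M_n,\xi_n)$ admits a positive loop of contactomorphisms.
\end{theorem}

It is deduced from a surgery theorem. The terms in its statement are recalled in Subsection \ref{ssec:tubes}.

\begin{theorem}\label{thm:surgery}
Let $\kappa$ be a locally autonomous orbit of a positive loop of contactomorphisms of a closed contact 3--fold. Then every integral inadmissible transverse surgery along $\kappa$ yields a contact 3--fold with a positive loop of contactomorphisms.
\end{theorem}

The half Lutz twist of \cite{CP} is the limit of these surgeries as the slope tends to $-\infty$, and our proof covers it as well. For finite slopes the result can be tight. The same method also gives fillable examples, and we can choose these to be orderable.

\begin{corollary}\label{cor:stein}
There are infinitely many closed aspherical Stein fillable contact 3--folds that are orderable, admit a positive loop of contactomorphisms, and admit no periodic Reeb flow.
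\end{corollary}

In all these examples there is an obvious loop, whose Hamiltonian is negative on a solid torus. We remove the negative region with a criterion that holds in any dimension. An isotopy $g_t$ with Hamiltonian $H_t$ is said to be \emph{positive along} a set $Z$ if $H_t>0$ on $g_t(Z)$ for all $t$.

\begin{theorem}\label{thm:local}
Let $(M,\xi)$ be a closed contact manifold. Let $Z\subset M$ be the skeleton of a supporting open book, or the complement of the interior of a contact handlebody. If a loop of contactomorphisms is positive along $Z$, then all its sufficiently high iterates are homotopic to positive loops.

In particular, $(M,\xi)$ is non--orderable if and only if some contractible loop is positive along a skeleton.
\end{theorem}

The essential input for Theorem \ref{thm:local} is an estimate of J. Hedicke and E. Shelukhin \cite{HS} on the contact Hofer norm. They apply it to Reeb flows, and we apply it to loops of indefinite sign. Contractible loops that are positive over a subset are also studied by I. Uljarevi\'c \cite{Ul}. The criterion has the following consequence for contractible loops.

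\begin{corollary}\label{cor:sum}
The contact connected sum of two closed non--orderable contact manifolds of dimension at least five is non--orderable.
\end{corollary}

We stress what is not proved. The loops that we construct on $M_n$ are not contractible for $n\geq2$, because their orbits have infinite order in $\pi_1(M_n)$. We do not decide whether $(M_n,\xi_n)$ is orderable, nor whether any tight irreducible 3--fold other than $\S^3$ is non--orderable.\\

Section \ref{sec:pre} collects the background material. Section \ref{sec:loc} proves Theorem \ref{thm:local} and Corollary \ref{cor:sum}. The 3--dimensional statements are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Orderability and the Hofer norm}\label{ssec:ord}
Let $G$ be the universal cover of $\Cont_0(M,\xi)$. The group $\pi_1\Cont_0(M,\xi)$ is a central subgroup of $G$. For an open set $U\subset M$, we denote by $G(U)\subset G$ the subgroup of classes of isotopies with compact support in $U$. Note that $gG(U)g^{-1}=G(g(U))$.

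Fix a contact form $\alpha$, and let $R_t\in G$ be its Reeb flow. We write $g\geq f$ if $gf^{-1}$ is generated by a non--negative Hamiltonian. This relation is transitive and invariant under left and right multiplication \cite{EP}. The contact Hofer pseudo--norm \cite{Sh} is
$$|g|=\inf\int_0^1\max_M|H_t|\,dt,$$
where the infimum runs over the Hamiltonians of isotopies representing $g$. It satisfies $|g^{-1}|=|g|$ and $|fg|\leq|f|+|g|$. We call an open set $U$ \emph{bounded} if $|\cdot|$ is bounded on $G(U)$.

\begin{lemma}\label{lem:order}
\begin{itemize}
\item[(a)] If $g$ is generated by a Hamiltonian $H_t\geq c$, then $g\geq R_c$. If $|g|<C$, then $g\geq R_{-C}$.
\item[(b)] If $\theta\in\pi_1\Cont_0(M,\xi)$ satisfies $\theta\geq R_c$ for some $c>0$, then $\theta$ is represented by a smooth positive loop.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $H_t\geq c(t)$ for a smooth function $c(t)$, and put $C(t)=\int_0^tc$. The isotopy $R_{-C(t)}g_t$ has Hamiltonian $H_t\circ R_{C(t)}-c(t)\geq0$. This gives both assertions in (a).

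For (b), represent $R_{-c}\theta$ by a non--negative isotopy $k_t$ that is stationary near $t=0$ and $t=1$. Then $R_{ct}k_t$ represents $\theta$. Its Hamiltonian is at least $c$, and equals $c$ near $t=0$ and $t=1$. Hence it is a smooth positive loop.
\end{proof}

We shall repeatedly use the following remark. If two contact isotopies $g_t$ and $h_t$ agree on a neighborhood of a compact set $Z$ for all $t$, then $g^{-1}h\in G(M\setminus Z)$. This happens whenever their Hamiltonians agree near the trace $\{(g_t(z),t):z\in Z,\ t\in[0,1]\}$.

\subsection{Handlebodies and skeleta}\label{ssec:skel}
Let $(W,\lambda)$ be a complete Liouville manifold of finite type, with Liouville field $X$ and core $\operatorname{Sk}(W)$. On $W\times\R$, the contact form $\beta=dz+\lambda$ is expanded by the field $Y=X+z\partial_z$, whose Hamiltonian is $z$. A \emph{contact handlebody} in $M$ is a contact embedded copy of a compact neighborhood $N\subset W\times\R$ of $\operatorname{Sk}(W)\times\{0\}$, with $Y$ pointing outwards along $\partial N$. Its core is $\operatorname{Sk}(W)\times\{0\}$. For $W=T^*\S^1$, this is a standard neighborhood of a Legendrian knot.

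Every closed contact manifold is supported by an open book with Weinstein pages \cite{Gi2}. A \emph{skeleton} is the core of a page, for the Liouville structure induced by an ideal Giroux form \cite{CM}. It is a compact finite union of isotropic submanifolds, and it is the core of a contact handlebody. We use the following fact, see \cite[Prop. 3.5]{CM} and \cite[Lemma 2.7]{HS}: if $L$ and $L'$ are the skeleta of two different pages, then any compact subset of $M\setminus L$ can be moved into any neighborhood of $L'$ by a contact isotopy.

The next estimate is due to Hedicke and Shelukhin \cite{HS}. We include a proof, since we need it in both forms.

\begin{proposition}\label{prop:bounded}
The interior of a contact handlebody is bounded. The complement of a skeleton is bounded.
\end{proposition}

\begin{proof}
Let $N$ be a handlebody. Its embedding extends to a slightly larger handlebody $N^+$. Choose a function $\chi:N^+\longrightarrow[0,1]$ that equals $1$ near $N$ and vanishes near $\partial N^+$. Write $Y^s$ for the flow of $Y$.

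Let $\kappa_s\in G$, $s\geq0$, be the isotopy whose Hamiltonian with respect to $\beta$ is $-z\cdot(\chi\circ Y^s)$ at time $s$. It agrees with $Y^{-s}$ on $N$. The Hamiltonian is supported in $Y^{-s}(N^+)$, where $|z|=O(e^{-s})$, and the ratio $\alpha/\beta$ is bounded on $N^+$. Hence there is a constant $C_N$ with $|\kappa_s|\leq C_N$ for all $s\geq0$.

Let $a\in G(\Int N)$ be generated by $H_t$ with respect to $\beta$. Then $\kappa_sa\kappa_s^{-1}$ is generated by $e^{-s}H_t\circ Y^s$, so its norm tends to zero as $s\to\infty$. Therefore $|a|\leq2C_N$.

Now let $L,L'$ be the skeleta of two different pages, and let $N,N'$ be handlebodies with these cores. Fix $\psi\in G$ with $\psi(M\setminus\Int N)\subset\Int N'$. If $a\in G(M\setminus L)$, then $\kappa_s(N)$ misses the support of a representative of $a$ for large $s$. Thus $\psi\kappa_s^{-1}a\kappa_s\psi^{-1}\in G(\Int N')$, and
$$|a|\leq2C_N+2|\psi|+2C_{N'}.\qedhere$$
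\end{proof}

\subsection{Toric tubes and transverse surgery}\label{ssec:tubes}
Consider $\T^2\times\R$, with coordinates $x,y\in\R/\Z$ and $u\in\R$, and the contact form
$$\cos u\,dx+\sin u\,dy.$$
The characteristic foliation of the torus $T_u=\T^2\times\{u\}$ is linear, of slope $dy/dx=-\cot u$.

Let $a<b$, and suppose that $T_a$ has closed leaves. We denote by $V(a,b)$ the contact solid torus obtained from $\T^2\times[a,b]$ by collapsing these leaves. This is a contact cut \cite{Le}, so the contact form and the $\T^2$--action descend to it. In particular, translation in $x$ is a loop of contactomorphisms of $V(a,b)$, with Hamiltonian $\cos u$.

For $b<\pi/2$, the tube $V(0,b)$ is the usual neighborhood of a transverse knot, with meridian $\partial_y$ and longitude $\partial_x$. A linear change of the coordinates $(x,y)$ identifies any $V(a,b)$ with $b-a<\pi$ with a tube of this kind. Hence such a $V(a,b)$ is tight.

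\begin{lemma}\label{lem:tube}
Let $a<c<b<a+\pi$, and suppose that the leaves of $T_c$ are longitudes of $V(a,b)$. For every small $\eta>0$ there is a standard neighborhood $N$ of a Legendrian knot such that
$$V(a,c-\eta)\subset\Int N\subset V(a,c+\eta).$$
The dividing curves of $\partial N$ are parallel to the leaves of $T_c$.
\end{lemma}

\begin{proof}
A small perturbation makes $T_c$ convex, with two dividing curves parallel to its leaves. By Giroux's flexibility theorem \cite{Gi1}, a further $C^0$--small isotopy gives it the characteristic foliation of the boundary of a standard Legendrian neighborhood. The solid torus that it bounds is tight. There is only one tight structure on the solid torus with this boundary \cite{Ka,Ho}.
\end{proof}

Let $\kappa$ be a transverse knot with a tube $V(0,b)$, and let $s\in\Q$. Let $u_s\in(-\pi,0)$ be defined by $-\cot u_s=s$. The \emph{inadmissible transverse $s$--surgery} along $\kappa$ replaces $V(0,b)$ by $V(u_s,b)$, see \cite{Co}. It is integral if $s\in\Z$, a condition that does not depend on the framing. Replacing $V(0,b)$ by $V(-\pi,b)$ is the half Lutz twist.

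We need one result of J. Conway \cite{Co}. If $\kappa$ is the positive transverse push--off of a Legendrian knot $\Lambda$, then contact $(+1)$--surgery along $\Lambda$ coincides with the inadmissible transverse surgery along $\kappa$ whose slope exceeds the contact framing of $\Lambda$ by one.\\

An orbit $\kappa$ of a positive loop is \emph{locally autonomous} if it has a tube $V(0,b)$ on which the loop is the translation in $x$. This is the normal form obtained in \cite[Section 2]{CP}, and we take it as the definition. Every regular orbit of a periodic Reeb flow is locally autonomous. Slopes along such an orbit are measured in the framing given by the nearby orbits.

\section{Loops positive along a skeleton}\label{sec:loc}

The following statement is slightly more general than Theorem \ref{thm:local}. The isotopy in it need not be a loop.

\begin{proposition}\label{prop:key}
Let $Z\subset M$ be a compact set with bounded complement, and let $\theta\in\pi_1\Cont_0(M,\xi)$. Suppose that some element $k\in\theta\cdot G(M\setminus Z)$ is represented by an isotopy that is positive along $Z$. Then $\theta^m$ is represented by a positive loop for all large $m$.
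\end{proposition}

\begin{proof}
The Hamiltonian of the given isotopy is positive near the trace of $Z$. Choose a Hamiltonian $K_t$ that agrees with it near this trace and satisfies $K_t\geq\varepsilon>0$ on all of $M$. Let $p\in G$ be generated by $K_t$.

By Lemma \ref{lem:order}(a) we have $p\geq R_\varepsilon$. Moreover $k^{-1}p\in G(M\setminus Z)$, so $p=\theta a$ for some $a\in G(M\setminus Z)$. Choose $C$ larger than the norm of every element of $G(M\setminus Z)$. Since $\theta$ is central,
$$\theta^m=p^m a^{-m}\geq R_{m\varepsilon}R_{-C}=R_{m\varepsilon-C}.$$
For $m>C/\varepsilon$, Lemma \ref{lem:order}(b) applies.
\end{proof}

{\it Proof of Theorem \ref{thm:local}}: The complement of $Z$ is bounded by Proposition \ref{prop:bounded}, so we can apply Proposition \ref{prop:key} with $k=\theta$. The last assertion follows because the iterates of a contractible loop are contractible, and a positive loop is positive along every subset.\hfill$\Box$\\

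{\it Proof of Corollary \ref{cor:sum}}: Let $P_1,P_2$ be non--orderable, of dimension $2d+1\geq5$. Choose supporting open books with Weinstein pages and skeleta $L_i\subset P_i$. Let $\theta^i_{s,t}$, $(s,t)\in[0,1]^2$, be a smooth contraction of a positive loop $\theta^i_{1,t}$ of $P_i$, so that $\theta^i_{0,t}=\theta^i_{s,0}=\theta^i_{s,1}=\id$.

The compact set $S_i=\bigcup_{s,t}\theta^i_{s,t}(L_i)$ has measure zero, because $d+2<2d+1$. The complement of $L_i$ is connected. After conjugating $\theta^i_{s,t}$ by a contactomorphism supported in this complement, we may assume that $S_i$ misses a point $x_i$ of the binding.

Form $M=P_1\#P_2$ using small balls $B_i$ around $x_i$, disjoint from $S_i$. This manifold is supported by the open book whose page is obtained by joining the two pages with a Weinstein 1--handle \cite{vK}. Its skeleton is $L=Z\cup A$, where $Z=L_1\cup L_2$ and $A$ is a properly embedded arc in $M\setminus Z$.\\

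We first show that $M\setminus Z$ is bounded. Let $L'$ be the skeleton of another page, and let $a\in G(M\setminus Z)$. Contact vector fields with compact support in an open set span the tangent space at each of its points, so we can use general position.

There is an element $v\in G(M\setminus(Z\cup L'))$ with $av(A)\cap L'=\emptyset$. Since $2+d<2d+1$, we can represent $av$ by an isotopy $a_t$, compactly supported in $M\setminus Z$, such that $a_t(A)\cap L'=\emptyset$ for all $t$. Cutting off its Hamiltonian near $L'$ gives an isotopy $h\in G(M\setminus L')$ that agrees with $a_t$ near $L$. Therefore
$$a\in G(M\setminus L')\cdot G(M\setminus L)\cdot G(M\setminus L').$$
By Proposition \ref{prop:bounded}, the norm of $a$ is bounded independently of $a$.\\

Next, multiply the Hamiltonians of the isotopies $t\mapsto\theta^i_{s,t}$ by a fixed function that equals $1$ near $S_i$ and vanishes near $B_i$. We obtain isotopies $t\mapsto k^i_{s,t}$, supported in $P_i\setminus B_i\subset M$, that agree with $\theta^i_{s,t}$ near $L_i$.

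The isotopy $t\mapsto k^i_{1,t}$ is positive along $L_i$. It is homotopic with fixed endpoints to $s\mapsto k^i_{s,1}$, which is the identity near $Z$. Hence $t\mapsto k^1_{1,t}k^2_{1,t}$ is positive along $Z$ and represents an element of $G(M\setminus Z)$. Proposition \ref{prop:key}, applied to the trivial class $\theta$, gives a contractible positive loop on $M$.\hfill$\Box$

\section{Proof of the main result}\label{sec:proof}

The surgered manifolds below inherit a loop from the torus action on a tube. In each case we show that its Hamiltonian is positive outside an invariant solid torus that fits in a standard Legendrian neighborhood.\\

{\it Proof of Theorem \ref{thm:surgery}}: Let $V(0,b)$ be a tube around $\kappa$ on which the given loop is the translation in $x$, and let $s\in\Z$. Since $u_s>-\pi$, we can decrease $b$ so that $b-u_s<\pi$.

Let $M(s)$ be the surgered manifold. Define a loop $\theta_t$ on $M(s)$ as the translation in $x$ on $V(u_s,b)$, and as the given loop elsewhere. On $V(u_s,b)$ its Hamiltonian is a positive multiple of $\cos u$. Thus it is positive outside the set
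$$\Delta=\{u\leq-\pi/2\}\subset V(u_s,b),$$
which is invariant under $\theta_t$. If $s>0$, then $\Delta$ is empty and we are done.

Suppose that $s\leq0$. The meridian of $V(u_s,b)$ has slope $s$, and the leaves of $T_0$ have slope $\infty$. Since $s$ is an integer, these curves meet once. In other words, the old meridian of $\kappa$ is a longitude of the new solid torus. Lemma \ref{lem:tube}, with $c=0$, gives a standard Legendrian neighborhood $N$ with $\Delta\subset\Int N$.

The set $Z=M(s)\setminus\Int N$ misses $\Delta$. Since $\Delta$ is invariant, $\theta_t(Z)$ misses it for all $t$. Hence $\theta_t$ is positive along $Z$, and Theorem \ref{thm:local} provides a positive loop homotopic to an iterate of $\theta_t$.\hfill$\Box$\\

For the half Lutz twist, apply Lemma \ref{lem:tube} to $V(-\pi,-\pi/8)$ with $c=-\pi/4$. The same argument then recovers \cite[Theorem 1]{CP}.

Integrality cannot be dropped from the argument. Inadmissible $(-1/3)$--surgery along a Hopf fibre gives the standard $\R P^3$, and $\theta_t$ becomes the circle action with weights $(1,-1)$. This loop has finite order, and $\R P^3$ is orderable \cite{EP}. So no iterate of it is homotopic to a positive loop.\\

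{\it Proof of Theorem \ref{thm:main}}: The circle action
$$(z_1,z_2)\longmapsto(e^{2\pi i\cdot2t}z_1,\,e^{2\pi i(2n+1)t}z_2)$$
is a periodic Reeb flow of $(\S^3,\xi_{st})$. Consider the regular orbit $\kappa=\{z_1^{2n+1}=z_2^2\}\cap\S^3$. It is a $(2,2n+1)$--torus knot, and it is the binding of a supporting open book of genus $n$. Hence its self--linking number is $2n-1$.

The positive transverse push--off of $\Lambda_n$ has the same knot type and the same self--linking number. By the classification of transverse positive torus knots \cite{Et}, it is transversely isotopic to $\kappa$.

By Conway's result, $(M_n,\xi_n)$ is the inadmissible transverse surgery along $\kappa$ with slope $2n$ in the Seifert framing. Nearby orbits link $\kappa$ exactly $4n+2$ times, so in their framing the slope is the integer $s=-(2n+2)$. Theorem \ref{thm:surgery} now applies.\hfill$\Box$\\

The loop $\theta_t$ exhibits $M_n$ as a Seifert manifold over the sphere, with singular fibres of multiplicities $2$, $2n+1$ and $2n+2$. For $n\geq2$ the base orbifold is hyperbolic. Then $M_n$ is aspherical and the fibre has infinite order in $\pi_1(M_n)$, as claimed in the introduction.\\

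{\it Proof of Corollary \ref{cor:stein}}: The tight $\S^1\times\S^2$ is obtained from $\T^2\times[0,\pi]$ by collapsing the leaves of $T_0$ and $T_\pi$. Translation in $x$ is a circle action with Hamiltonian $\cos u$. The region $\{u<\pi/4\}$ is $\S^1\times D$ with contact form $dx+\tan u\,dy$, where $D$ is an open disk of area $1$.

Fix $k\geq3$ and positive integers $n_1,\ldots,n_k$ with $\sum1/n_i<1$. Choose disjoint closed disks $D_i\subset D$ with areas greater than $1/n_i$. An area preserving identification of $D_i$ with a round disk lifts to an equivariant contactomorphism $\S^1\times D_i\cong V(0,b_i)$, where $\tan b_i>1/n_i$. This tube contains a torus $T_{c_i}$ of slope $-n_i$. Put
$$s_1=-n_1-\tfrac12,\qquad s_i=-n_i-1\quad(i\geq2),$$
and define $a_i\in(0,c_i)$ by $-\cot a_i=s_i$. Let $(M,\xi)$ be obtained by replacing each $V(0,b_i)$ with $V(a_i,b_i)$. These are admissible transverse surgeries, compare \cite{BE}. We check the required properties in turn.\\

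\emph{Positive loop.} The circle action extends to $M$, and its Hamiltonian is positive on the new tubes. It is non--positive only on the invariant solid torus $\{u\geq\pi/2\}$ of the original coordinates. For small $\eta$, the solid torus $\{u\geq\pi/4-\eta\}$ is untouched by the surgeries, and the leaves of $T_{\pi/4}$ are longitudes of it. We apply Lemma \ref{lem:tube} after the change of coordinates $(x,u)\mapsto(-x,\pi-u)$, and conclude with Theorem \ref{thm:local} as before.

\emph{Stein filling.} By Lemma \ref{lem:tube}, a perturbation of $T_{c_i}$ bounds a standard neighborhood of a Legendrian knot $K_i$ with contact framing $-n_i$. Cutting the tube at slope $-n_i-1$ replaces this neighborhood with a tight solid torus whose meridian has that slope. This is Legendrian surgery along $K_i$.

For $i=1$, let $K_1^*$ be the dual Legendrian knot. Its contact framing is again $-n_1$. Contact $(+1)$--surgery along $K_1^*$ restores the meridian of slope $\infty$, so Legendrian surgery along it gives the meridian of slope $-n_1-1/2$. Thus $(M,\xi)$ is obtained from $\S^1\times\S^2$ by Legendrian surgeries, and it bounds a Stein domain $W$ \cite{El}.

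\emph{Orderability.} The knot $K_1^*$ bounds the Lagrangian cocore of the handle attached along $K_1$. This cocore and the core of the handle attached along $K_1^*$ form a Lagrangian sphere in $W$, which is exact. Hence the symplectic homology of $W$ does not vanish \cite{Vi}. The boundary of a Liouville domain with non--zero symplectic homology is orderable \cite{CCD}.

\emph{No periodic Reeb flow.} The manifold $M$ is Seifert fibred over the sphere, with multiplicities $2n_1+1,n_2+1,\ldots,n_k+1$. The sum of their reciprocals is less than $1\leq k-2$, so the base orbifold is hyperbolic. Therefore $M$ is aspherical and its Seifert fibration is unique up to isomorphism \cite{Sc}.

Remove a regular fibre with meridian $\mu_0$, and let $\mu_i$ be the meridians of the tubes $V(0,b_i)$. In rational homology the fibre class $h$ satisfies $s_i\mu_i+h=0$ and $\mu_0+\sum\mu_i=0$. It follows that $M$ is a rational homology sphere in which two regular fibres have linking number
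$$\Big(\sum_i 1/s_i\Big)^{-1}<0.$$
On the other hand, the orbits of a periodic Reeb flow of period one form a Seifert fibration whose regular fibres have linking number $\big(\int_M\alpha\wedge d\alpha\big)^{-1}>0$. Hence $\xi$ has no periodic Reeb flow.

Finally, varying $k$ gives infinitely many distinct manifolds.\hfill$\Box$

\begin{thebibliography}{EKP}

\bibitem[Av]{Av} R. Avdek, \emph{Combinatorial Reeb dynamics on punctured contact 3--manifolds}, Geom. Topol. 27 (2023).

\bibitem[BE]{BE} J. Baldwin, J. Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. 357 (2013).

\bibitem[CP]{CP} R. Casals, F. Presas, \emph{On the strong orderability of overtwisted 3--folds}, Comment. Math. Helv. 91 (2016), 305--316. Numbering as in arXiv:1408.2077.

\bibitem[CCD]{CCD} B. Chantraine, V. Colin, G. Dimitroglou Rizell, \emph{Positive Legendrian isotopies and Floer theory}, Ann. Inst. Fourier 69 (2019).

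\bibitem[Co]{Co} J. Conway, \emph{Transverse surgery on knots in contact 3--manifolds}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[CM]{CM} S. Courte, P. Massot, \emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

\bibitem[El]{El} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. 1 (1990).

\bibitem[EKP]{EKP} Y. Eliashberg, S.S. Kim, L. Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006).

\bibitem[EP]{EP} Y. Eliashberg, L. Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000).

\bibitem[Et]{Et} J. Etnyre, \emph{Transversal torus knots}, Geom. Topol. 3 (1999).

\bibitem[Gi1]{Gi1} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem[Gi2]{Gi2} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Beijing 2002, Vol. II.

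\bibitem[He]{He} J. Hedicke, \emph{A non--orderable overtwisted contact structure on the sphere}, arXiv:2608.12102.

\bibitem[HS]{HS} J. Hedicke, E. Shelukhin, \emph{Non--orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem[Ho]{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[Ka]{Ka} Y. Kanda, \emph{The classification of tight contact structures on the 3--torus}, Comm. Anal. Geom. 5 (1997).

\bibitem[vK]{vK} O. van Koert, \emph{Lecture notes on stabilization of contact open books}, M\"unster J. Math. 10 (2017).

\bibitem[Le]{Le} E. Lerman, \emph{Contact cuts}, Israel J. Math. 124 (2001).

\bibitem[LS]{LS} P. Lisca, A. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three--manifolds, I}, Geom. Topol. 8 (2004).

\bibitem[NP]{NP} K. Niederkr\"uger, F. Pasquotto, \emph{Resolution of symplectic cyclic orbifold singularities}, J. Symplectic Geom. 7 (2009).

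\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of 3--manifolds}, Bull. London Math. Soc. 15 (1983).

\bibitem[Sh]{Sh} E. Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. 15 (2017).

\bibitem[Ul]{Ul} I. Uljarevi\'c, \emph{A note on somewhere positive loops of contactomorphisms}, SIGMA 22 (2026), 051.

\bibitem[Vi]{Vi} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).

\end{thebibliography}

\end{document}
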